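\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Multi-hop Cooperative Wireless Networks: The Diversity-Multiplexing Tradeoff by Counting Link Activations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sreeram, Birenjith and Kumar showed that amplify-and-forward (AF) relaying attains the cut-set bound on the diversity-multiplexing tradeoff (DMT) of half-duplex $K$-parallel-path (KPP) networks. Their argument arranges the schedule and the relay delays so that the induced channel matrix is triangular, and then applies a lower bound on the DMT of triangular matrices.

We give a short proof in which the matrix need not be triangular. A minor of the channel matrix is a polynomial in the fading coefficients. Its degree in each coefficient is at most the number of slots in which the corresponding link is active, and these degrees control how often the minor is small. A schedule obtained from any proper edge coloring of the $K$ paths therefore attains the cut-set bound, whatever links join the relays. For every $K\ge3$, one argument covers KPP networks with interference, with a direct link, or with both. The last case was not treated in the original work.

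Minors also give a one-paragraph proof of the bound for triangular matrices, and short proofs of the linear DMT for layered and full-duplex networks.
\end{abstract}

\section{Introduction}

\subsection{Prior Work}

The DMT is due to Zheng and Tse \cite{ZheTse}. Laneman, Tse and Wornell \cite{LanTseWor} and Azarian, El Gamal and Schniter \cite{AzaGamSch} used it to compare half-duplex protocols on two-hop networks. Yuksel and Erkip \cite{YukErk} put the cut-set bound into DMT form.

Yang and Belfiore \cite{YanBel} introduced slotted AF (SAF) protocols and bounded their DMT from above. They showed that a sequential SAF protocol meets this bound when the relays cannot hear one another. Oveis Gharan, Bayesteh and Khandani \cite{GhaBayKha} determined the DMT of the two-hop network with interfering relays and no direct link.

Sreeram, Birenjith and Kumar \cite{SBK} defined the KPP family of multi-hop networks and showed that AF protocols attain the cut-set bound on it. They developed the work further in \cite{Part1,Part2,Journal}. The results there cover interference between paths for $K\ge3$, and a direct link for $K\ge4$ when the paths are isolated.

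Pawar, Avestimehr and Tse \cite{PawAveTse} showed that quantize-and-map relaying attains the DMT of the half-duplex cut-set expression for any fixed schedule. They evaluated that expression for two-hop networks with isolated relays. This approach rests on a constant-gap capacity theorem and does not produce an AF protocol.

\subsection{Classification of Networks}

A network is a directed graph with a source $S$ and a sink $D$. The other nodes are relays. As in \cite{SBK}, a bidirectional link counts as two edges. Nodes have one antenna unless we say otherwise.

\begin{defn}
A \emph{backbone} consists of $K$ paths $P_1,\dots,P_K$ from $S$ to $D$, of lengths $n_i\ge2$, no two of which share a relay. A \emph{KPP network} is a backbone with bidirectional links. The letter I, as in KPP(I), means that links between relays are added. The letter D means that a direct link from $S$ to $D$ is added.
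\end{defn}

\begin{defn}
In a \emph{layered network} the nodes are split into layers $V_0=\{S\},V_1,\dots,V_L,V_{L+1}=\{D\}$, and no edge skips a layer. A \emph{forward path} visits one node of each layer, in order. The network is \emph{fully connected} if $|V_j|\ge2$ for $1\le j\le L$ and all edges between adjacent layers are present.
\end{defn}

\subsection{Setting and Channel Model}

We use the model of \cite{SBK}. Each directed edge $e$ has a quasi-static fading coefficient $h_e$, known at the sink. These coefficients are i.i.d.\ $\CN(0,1)$, and so are the receiver noises.

An AF protocol $\wp$ is a fixed schedule of $T$ slots. In each slot a relay may listen, or may send a sample that it heard in an earlier slot. A half-duplex relay cannot do both at once. An edge $(u,v)$ is \emph{active} in a slot if $u$ sends and $v$ listens. A listening node hears the faded sum over all its active incoming edges, plus noise. As in \cite{SBK}, relay gains are set to $1$.\footnote{This costs nothing. Outside an event of probability $O(e^{-(\log\rho)^2})$, all $|h_e|$ are at most $\log\rho$. No relay then exceeds the source power by more than a fixed power of $\log\rho$, and backing off by this factor changes none of our bounds.}

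The protocol induces a channel
\[
y=Hx+z,\qquad \E[zz^\dagger]=\Sigma=I+GG^\dagger .
\]
Here $x_t$ is sent by the source and $y_t$ is heard by the sink in slot $t$. The matrix $H$ is $T\times T$, with zero columns and rows for slots in which the source or the sink is idle. The matrix $G$ carries the relay noises to the sink. The entries of $H$ and $G$ are polynomials in the $h_e$.

The \emph{exponent} of a probability $p(\rho)$ is $\liminf_{\rho\to\infty}(-\log p(\rho)/\log\rho)$. At SNR $\rho$ and multiplexing gain $r>0$, the protocol is in outage when
\begin{equation}\label{eq:outage}
\det(I+\rho\,\Sigma^{-1}HH^\dagger)<\rho^{Tr}.
\end{equation}
Its DMT $d_\wp(r)$ is the exponent of this event. Approximately universal codes attain this exponent for every fading law \cite{TavVis,Elia}. The DMT $d(r)$ of the network is the supremum over all protocols, AF or not, and $d(0)$ denotes its limit as $r\to0$.

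For converses we use the cut-set bound \cite{YukErk} in two forms. If $S$ has only $k$ outgoing edges, or $D$ has only $k$ incoming edges, then $d(r)\le k(1-r)^+$. If some cut is crossed by only $k$ edges, then $d(0)\le k$.

Finally, for a random matrix $A$, we write $d_A(r)$ for the exponent of $\Pr\{\det(I+\rho AA^\dagger)<\rho^r\}$.

\subsection{Results}

The central result of \cite{SBK} is the DMT of the KPP family. We prove it in the following stronger form.

\begin{thm}\label{thm:kpp}
Consider a half-duplex KPP network, with or without links between relays. Suppose that $K\ge3$, or that $K=2$ and $n_1\equiv n_2\pmod 2$. Then
\[
d(r)=\begin{cases}K(1-r)^+ & \text{without a direct link},\\ (K+1)(1-r)^+ & \text{with a direct link},\end{cases}
\]
and explicit AF protocols approach this value as their length grows.
\end{thm}

The statement that \cite{SBK} itself calls the main theorem is its lower bound for block triangular matrices \cite[Theorem III.3]{SBK}. We reprove it in full as Theorem~\ref{thm:triangular}. Neither of these two proofs uses the other, and no result of \cite{SBK} is assumed.

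Section~\ref{sec:other} recovers the results of \cite{SBK} on layered networks, full-duplex networks and maximum diversity. We do not revisit its multi-antenna tradeoff curves or its code constructions.

\section{Relation to Existing Literature}

\begin{enumerate}
\item \emph{The proof in \cite{SBK}.} That proof uses separate colorings for $K=3$ and $K\ge4$, and an analysis of signals flowing backwards along a path. For KPP(I) networks it adds a matching argument and conditions under which interference is causal. It then needs a theorem that suitable relay delays exist for $K=3$, whose proof is omitted there, and time sharing over all triples of paths. The outage exponent comes from the triangular bound and the DMT of parallel channels, which are also the tools of \cite{Part2}. All these steps are replaced here by Lemmas~\ref{lem:degree} and~\ref{lem:small} and a greedy coloring.

\item \emph{Ideas taken from earlier work.} The description of schedules by edge colorings is from \cite{SBK}, as is the pairing of paths in layered networks. Outage is bounded through the determinant of a triangular channel matrix in \cite{GhaBayKha}. A bidiagonal form of inequality \eqref{eq:max} appears in \cite{YanBel}. Polynomials in the fading coefficients are used in \cite{Part1}, for the noise and for the maximum multiplexing gain. The degree count of Lemma~\ref{lem:degree} is adapted from algebraic network coding \cite{KoeMed,Ho}.

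\item \emph{Small values of polynomials.} Lemma~\ref{lem:small} is an estimate of a classical kind; compare \cite{CarWri,Dieu}. We need the degree in each variable separately, since a bound in terms of total degree would lose diversity. Our contribution is the observation that these two lemmas together give the sharp outage exponent.

\item \emph{Cases beyond \cite{SBK}.} Theorem~\ref{thm:kpp} includes KPP(I,D) networks, which \cite{SBK} defines but does not solve under the half-duplex constraint. Corollary~\ref{cor:saf} shows that sequential SAF remains optimal when the relays interfere, for $KF+1$ slots with any $F\ge1$. This optimality is recorded in \cite{Part1} as a conjecture of Yang and Belfiore. We know of no earlier proof of either statement in this generality.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:tools} proves the triangular bound and a general bound for AF protocols. Section~\ref{sec:kpp} deduces Theorem~\ref{thm:kpp}. Section~\ref{sec:other} treats the other networks.

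\section{Techniques and General Results}\label{sec:tools}

Expand $\det(I+\rho HH^\dagger)$ in principal minors of $HH^\dagger$, and apply the Cauchy--Binet formula to each. This gives the standard identity
\begin{equation}\label{eq:cb}
\det(I+\rho HH^\dagger)=\sum_{n\ge0}\rho^n\sum_{f}|f|^2 ,
\end{equation}
where the inner sum runs over all $n\times n$ minors $f$ of $H$, and the term $n=0$ equals $1$.

\subsection{Block Triangular Matrices}

\begin{thm}\label{thm:triangular}
Let $H$ be a block lower triangular random matrix with any distribution. Let $H_d$ retain only its diagonal blocks. Let $H_\ell$ retain only its last nonzero block subdiagonal, which lies $\ell$ steps below the diagonal. Then
\[
d_H(r)\ge d_{H_d}(r),\qquad d_H(r)\ge d_{H_\ell}(r).
\]
If $H_d$ and $H_\ell$ are independent, then $d_H(r)\ge d_{H_d}(r)+d_{H_\ell}(r)$.
\end{thm}

\begin{IEEEproof}
Give an entry in block $(i,j)$ the weight $i-j$. Nonzero entries of $H$ have weights in $[0,\ell]$. Fix $n$ rows and $n$ columns. Each term of the corresponding determinant uses every one of these rows and columns once, so all terms have the same total weight $w$. If this minor is nonzero in $H_d$, then $w=0$, so every nonzero term of the minor of $H$ uses only entries of weight $0$. If it is nonzero in $H_\ell$, then $w=n\ell$, so every nonzero term uses only entries of weight $\ell$. Thus each nonzero minor of $H_d$ or $H_\ell$ equals the corresponding minor of $H$. By \eqref{eq:cb},
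\begin{equation}\label{eq:max}
\det(I+\rho HH^\dagger)\ge\max\bigl\{\det(I+\rho H_dH_d^\dagger),\ \det(I+\rho H_\ell H_\ell^\dagger)\bigr\}.
\end{equation}
So $H$ is in outage only if both $H_d$ and $H_\ell$ are. All three claims follow.
\end{IEEEproof}

\subsection{Minors as Polynomials}

\begin{lem}\label{lem:degree}
If an AF protocol activates the edge $e$ in at most $m$ slots, then every minor of the induced matrix $H$ has degree at most $m$ in $h_e$.
\end{lem}

\begin{IEEEproof}
Replace $h_e$ by a separate variable $\xi_t$ in each slot $t$ in which $e$ is active. Ignoring noise, the symbol sent into $e$ in slot $t$ is a linear form $a^{\mathsf T}x$. Whatever is added at the receiving end of $e$ in that slot reaches the sink multiplied by a vector $b$. By causality, neither $a$ nor $b$ involves $\xi_t$. Hence $H=H'+\xi_t\,ba^{\mathsf T}$ with $H'$ free of $\xi_t$. Since $ba^{\mathsf T}$ has rank at most one, every minor has degree at most one in $\xi_t$. Now set all the $\xi_t$ equal to $h_e$.
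\end{IEEEproof}

\begin{lem}\label{lem:small}
Let $m\ge1$ and $0<s<1/m$. There is a constant $C=C(s,m)$ with the following property. Let $f$ be a polynomial in i.i.d.\ $\CN(0,1)$ variables $h_1,\dots,h_k$, of degree at most $m$ in each, and let $c$ be any nonzero coefficient of $f$. Then for all $\delta>0$,
\[
\Pr\{|f|^2<\delta\}\le C^k\,(\delta/|c|^2)^s .
\]
\end{lem}

\begin{IEEEproof}
By Markov's inequality it suffices to show that $\E|f|^{-2s}\le C^k|c|^{-2s}$. Put $\theta=2sm<2$. For $h\sim\CN(0,1)$ and $\zeta\in\mathbb C$, let
\[
Z_\zeta=\frac{1+|\zeta|}{|h-\zeta|}\le\frac{2+|h|}{\min\{1,|h-\zeta|\}}.
\]
The function $(2+|h|)^\theta e^{-|h|^2}$ is bounded and integrable, and $|u|^{-\theta}$ is integrable on the unit disc. Hence $A=\sup_\zeta\E Z_\zeta^\theta$ is finite.

For $k=1$, factor $f=a\prod_i(h-\zeta_i)$, with at most $m$ linear factors. Expanding the product shows that $|c|\le|a|\prod_i(1+|\zeta_i|)$. Therefore
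\[
(|c|/|f|)^{2s}\le\prod_i Z_{\zeta_i}^{2s}\le1+\sum_iZ_{\zeta_i}^\theta ,
\]
and the claim holds with $C=1+mA$.

For $k>1$, write $f=\sum_jf_j(h_2,\dots,h_k)\,h_1^j$, and choose $j$ so that $c$ is a coefficient of $f_j$. Averaging over $h_1$ first gives $\E|f|^{-2s}\le C\,\E|f_j|^{-2s}$. Induction on $k$ completes the proof.
\end{IEEEproof}

\subsection{A Lower Bound for Every AF Protocol}

\begin{thm}\label{thm:count}
Let $\wp$ be an AF protocol with $T$ slots, and let $f$ be an $n\times n$ minor of its matrix $H$.
\begin{enumerate}
\item If $f$ is a nonzero polynomial of degree at most $m$ in every fading coefficient, then
\[
d_\wp(r)\ge(n-Tr)^+/m .
\]
\item Suppose that a direct link with coefficient $h_0$ is active in all slots. If $f|_{h_0=0}$ is a nonzero polynomial, and $f$ has degree at most $m$ in every coefficient other than $h_0$, then
\[
d_\wp(r)\ge(1-r)^++(n-Tr)^+/m .
\]
\end{enumerate}
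\end{thm}

\begin{IEEEproof}
We may assume $r<1$. Fix $0<\epsilon<1-r$ and $0<s<1/m$. Since $\Sigma\succeq I$, identity \eqref{eq:cb} gives
\[
\det(I+\rho\Sigma^{-1}HH^\dagger)=\frac{\det(\Sigma+\rho HH^\dagger)}{\det\Sigma}\ge\frac{\det(I+\rho HH^\dagger)}{\det\Sigma}\ge\frac{\rho^n|f|^2}{\det\Sigma}.
\]
Now $\det\Sigma$ is a polynomial in real Gaussian variables, so all its moments are finite. The probability that $\det\Sigma>\rho^\epsilon$ thus decays faster than any power of $\rho$, and we discard this event. Outage \eqref{eq:outage} then forces
\begin{equation}\label{eq:small}
|f|^2<\rho^{Tr-n+\epsilon}.
\end{equation}

1) By Lemma~\ref{lem:small}, the event \eqref{eq:small} has exponent at least $s(n-Tr-\epsilon)^+$. Let $\epsilon\to0$ and $s\to1/m$.

2) Every relay delays its input, so $H$ is lower triangular with diagonal entries $h_0$. Applying \eqref{eq:small} to the minor $\det H=h_0^T$ shows that outage also forces
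\begin{equation}\label{eq:direct}
|h_0|^2<\rho^{r-1+\epsilon}.
\end{equation}
This event has probability at most $\rho^{r-1+\epsilon}$.

View $f$ as a polynomial in the other fading coefficients. By hypothesis, one of its coefficients $c(h_0)$ satisfies $c(0)\ne0$. For large $\rho$, continuity gives $|c(h_0)|\ge|c(0)|/2$ whenever \eqref{eq:direct} holds. By Lemma~\ref{lem:small}, the conditional probability of \eqref{eq:small} given any such $h_0$ is $O(\rho^{-s(n-Tr-\epsilon)^+})$, uniformly in $h_0$. Multiply the two bounds, and let $\epsilon\to0$ and $s\to1/m$.
\end{IEEEproof}

\begin{note}
To show that a polynomial is nonzero, we may evaluate it at any point we like. In particular, we may set every unwanted link to zero. The degree bound of Lemma~\ref{lem:degree} holds with those links present. This is why interference needs no separate analysis.
\end{note}

\section{Half-Duplex KPP Networks}\label{sec:kpp}

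\subsection{Proof of Theorem~\ref{thm:kpp}}

The source has $K$ outgoing edges, or $K+1$ if there is a direct link. The cut-set bound therefore gives the converse. We now construct the protocol.

\emph{Coloring.} Color the forward edges of the backbone with $K$ colors, so that edges sharing a node get different colors. For $K\ge3$, give the first edge of $P_i$ the color $i$, and its last edge the color $i+1$ modulo $K$. Each remaining edge meets only two others, so these edges can be colored greedily. For $K=2$ the backbone is an even cycle, and we alternate the two colors.

\emph{Schedule.} Let $L=\max_in_i-1$ and $F\ge1$. Use $F+L$ frames, each with one slot per color, so that $T=K(F+L)$. In every slot the source sends a new symbol and the sink listens. The $j$th relay of a path listens once in each of the frames $j,\dots,j+F-1$, in the slot colored like its incoming edge. It sends each sample in the next frame, in the slot colored like its outgoing edge. These two colors differ, so the half-duplex constraint is met.

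\emph{A nonzero minor.} Set all fading coefficients to zero except those on the forward edges of the backbone. Let $g_i$ be the product of the coefficients along $P_i$. In each of the first $F$ frames, one source symbol enters each path $P_i$. It reaches the sink $n_i-1$ frames later, multiplied by $g_i$. The colors at $S$ are distinct, and so are those at $D$. Hence these $KF$ symbols leave in distinct slots and arrive in distinct slots, each one alone.

Let $f$ be the $KF\times KF$ minor of $H$ whose columns are the departure slots and whose rows are the arrival slots. Under our substitution it becomes $\pm\prod_ig_i^F$. So $f$ is a nonzero polynomial, and it stays nonzero when $h_0=0$.

\emph{Degrees.} Now restore all the links. Each relay listens in $F$ slots and sends in $F$ slots. Apart from the direct link, every edge that is ever active has a relay at one end, so it is active at most $F$ times. By Lemma~\ref{lem:degree}, $f$ has degree at most $F$ in its coefficient.

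Theorem~\ref{thm:count}, with $n=KF$ and $m=F$, now gives
\[
d_\wp(r)\ge K\Bigl(1-\frac{F+L}{F}\,r\Bigr)^+ ,
\]
with an additional term $(1-r)^+$ if there is a direct link. Letting $F\to\infty$ proves the theorem. \hfill$\blacksquare$

\subsection{The Two-Hop Network}

Yang and Belfiore \cite[Corollary 1]{YanBel} showed that no SAF protocol with $K$ relays, $T>1$ slots and a direct link has a DMT above
\begin{equation}\label{eq:saf}
(1-r)^++K\Bigl(1-\frac{T}{T-1}\,r\Bigr)^+ .
\end{equation}
In round-robin sequential SAF, the source sends and the sink listens in every slot. In each slot $t<T$, relay $t\bmod K$ listens, and it repeats the sample in slot $t+1$.

\begin{cor}\label{cor:saf}
Let $K\ge2$ and $T=KF+1$. Round-robin sequential SAF attains \eqref{eq:saf}, whichever links between relays are present.
\end{cor}

\begin{IEEEproof}
Let $f$ be the minor obtained by deleting the first row and the last column of $H$. With the direct and inter-relay links set to zero, $f=\prod_ig_i^F$. Each relay listens $F$ times and sends $F$ times. Apply Lemma~\ref{lem:degree} and part 2 of Theorem~\ref{thm:count}, with $n=T-1$ and $m=F$.
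\end{IEEEproof}

\emph{Example:} Take $K=2$ and $T=3$. Let $a_i$ and $b_i$ be the coefficients into and out of relay $i$, and let $\gamma$ be the coefficient from relay $1$ to relay $2$. Then
\[
H=\begin{bmatrix}h_0&0&0\\ a_1b_1&h_0&0\\ a_1\gamma b_2&a_2b_2&h_0\end{bmatrix},\qquad f=a_1b_2\,(a_2b_1-h_0\gamma).
\]
Interference can cancel the wanted term of $f$. But $f$ has degree one in every variable, so by Lemma~\ref{lem:small} such cancellation is too rare to lower the exponent.

\section{Layered and General Networks}\label{sec:other}

\subsection{Half-Duplex Layered Networks}

\begin{thm}\label{thm:layered}
Let $\mathcal P$ be a set of $N$ forward paths in a half-duplex layered network, with no edge lying on more than $N/M$ of them. Suppose that $\mathcal P$ has a permutation $\pi$ such that $P$ and $\pi(P)$ never share a relay. Then $d(r)\ge M(1-r)^+$.
\end{thm}

\begin{IEEEproof}
Form a list as follows. For each $P\in\mathcal P$, write the pair $P,\pi(P)$ a total of $F$ times, and then a blank. If entry $t$ is a path $Q$, the source sends $x_t$ in slot $t$. The relay of $Q$ in layer $j$ listens in slot $t+j-1$ and repeats the sample in slot $t+j$. Consecutive entries share no relay, so the half-duplex constraint is met.

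A signal advances at most one layer per slot. Hence $x_t$ cannot reach the sink before slot $t+L$, and it arrives in that slot only along $Q$. The submatrix with columns $t$ and rows $t+L$, over all nonblank $t$, is therefore triangular. Its order is $n=2FN$. Its determinant is $\prod_Pg_P^{2F}$, where $g_P$ is the product of the coefficients along $P$. This has degree at most $n/M$ in each coefficient. Apply Theorem~\ref{thm:count} with $T=n+N+L$, and let $F\to\infty$.
\end{IEEEproof}

The case $N=M$ is the matching condition of \cite{SBK} for edge-disjoint forward paths.

\begin{cor}
In a fully connected layered network, let $M=\min_{0\le j\le L}|V_j||V_{j+1}|$. Then $d(0)=M$ and $d(r)\ge M(1-r)^+$, with equality if $L\le3$.
\end{cor}

\begin{IEEEproof}
Take all forward paths, and let $\pi$ shift the relays of each layer cyclically. An edge from $V_j$ to $V_{j+1}$ lies on a fraction $1/(|V_j||V_{j+1}|)$ of the paths, so Theorem~\ref{thm:layered} applies. The cuts between layers give $d(0)\le M$. If $L\le3$, then $M=\min\{|V_1|,|V_L|\}$, and the cut at $S$ or at $D$ gives the converse.
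\end{IEEEproof}

\subsection{Maximum Diversity and Full-Duplex Networks}

\begin{thm}
Let a network have min-cut $M$, and let $P_1,\dots,P_M$ be edge-disjoint paths from $S$ to $D$, as provided by Menger's theorem.
\begin{enumerate}
\item With half-duplex or full-duplex relays, $d(0)=M$.
\item Suppose that the relays are full-duplex. If the network is acyclic, or if no edge joins two nonconsecutive nodes of any $P_i$, then $d(r)\ge M(1-r)^+$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) Send one symbol along each path, activating one edge at a time. Then $H$ has the $M\times M$ minor $\prod_ig_i$, which has degree at most one in each coefficient. Theorem~\ref{thm:count} gives $d(r)\ge M-Tr$, and the cut-set bound gives $d(0)\le M$.

2) Use the paths one after another, clearing the relays in between. While $P_i$ is in use, the source sends $F$ symbols and each relay of $P_i$ repeats its input one slot later. All other relays are silent. Among the walks from $S$ to $D$ on its own nodes, $P_i$ is the unique longest in the first case and the unique shortest in the second. So the $F\times F$ submatrix that pairs each symbol with its arrival along $P_i$ is triangular, with diagonal entries $g_i$. Hence $\prod_ig_i^F$ is a minor of order $MF$. Apply Theorem~\ref{thm:count} with $m=F$ and $T=MF+O(1)$, and let $F\to\infty$.
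\end{IEEEproof}

As in \cite{SBK}, part 1 extends to multiple antennas by counting each pair of antennas as an edge, and to several source-sink pairs by time sharing.

\end{document}
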